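# The excess risk of diffusion learners, uniformly over networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Towfic, Chen and Sayed showed that, on a fixed network, the diffusion algorithm (decentralized SGD) with step size $\mu/t$ has excess risk asymptotic to $\mathcal C/t$. We determine the exact asymptotics when the network may grow with $t$. The network may be directed, and the agents may have different minimizers and Hessians. For identical agents on lazy symmetric networks we obtain sharp transient times. On expanders these are $N$ for a local iterate, $N^{1/2}$ for a local time average, and $N^{1/3}$ for the network average. On the ring, the bound for the network average improves from $N^2$ to the optimal $N^{1/2}$. We also correct the step-size condition of the original theorem.

## 1. Setting

There are $N$ agents with risks $f_k:\mathbb R^d\to\mathbb R$. The matrix $W$ is primitive and row-stochastic ($W=A^\top$ in [1]). Its Perron vector is $p$, with $p^\top W=p^\top$ and $\sum_kp_k=1$. Put $\Pi=\mathbf 1p^\top$, and write $W^n_{k\ell}$ for $(W^n)_{k\ell}$.

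Let $x^*$ minimize $f=\sum_kp_kf_k$, and put
$$g_k=\nabla f_k(x^*),\qquad H_k=\nabla^2f_k(x^*),\qquad H=\sum_kp_kH_k,\qquad |x|_H^2=x^\top Hx .$$
The diffusion algorithm is
$$x_k(t)=\sum_\ell W_{k\ell}\big[x_\ell(t-1)-\eta_t\nabla f_\ell(x_\ell(t-1))-\eta_tv_\ell(t)\big],\qquad \eta_t=\mu/t .$$
Here $v_\ell(t)=\xi_{\ell,t}(x_\ell(t-1))$. The random fields $\xi_{\ell,t}$ are independent, and their laws do not depend on $t$. We write $\|X\|_q=(\mathbb E|X|^q)^{1/q}$ and assume the following.

- **(A1)** $f_k\in C^2$, $\;0\prec mI\preceq\nabla^2f_k\preceq LI$, $\;H_k\succeq\lambda I$, and $\|\nabla^2f_k(x)-H_k\|\le\tau|x-x^*|$.
- **(A2)** $\mathbb E\xi_{k,t}(x)=0$ and $\|\xi_{k,t}(x)\|_4\le\sigma(1+|x-x^*|)$. The covariance $R_k(x)$ of $\xi_{k,t}(x)$ satisfies $\|R_k(x)-R_k\|\le\sigma^2|x-x^*|^\gamma$ for $|x-x^*|\le1$. Here $R_k=R_k(x^*)$ and $0<\gamma\le1$.
- **(A3)** $|g_k|\le\zeta$ and $\|x_k(0)-x^*\|_4\le\zeta$. The initial values are independent of the noise.
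- **(A4)** $\operatorname{tr}R_k\ge\sigma_0^2>0$, $\;\mu m>1$, and $\mu\lambda>2$.

Put $\chi=0$ if all $g_k=0$ and all $H_k=H$, and $\chi=1$ otherwise. Conditions (A1)–(A3) with $\chi=0$ are the model of [1] with independent sampling. Theorem 4 does not use (A4).

The excess risk is $\mathcal E(X)=\mathbb Ef(X)-f(x^*)$. When $\chi=0$, all results also hold with $f_k$ in place of $f$, which is the convention of [1].

Constants $C,c$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $d$, the parameters in (A1)–(A4), and any fixed averaging profile. **They do not depend on $N$, $W$ or $t$**, except in Section 9. Limits are along arbitrary sequences of problems and times with these parameters fixed, and $a\gg b$ means $b=o(a)$.

## 2. Previous results

Put $R_p=\sum_kp_k^2R_k$. The main theorem of [1] (Theorem 2 there) states that, for a fixed network with $\chi=0$ and $2\mu\lambda>1$,
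$$\mathcal E(x_k(t))\sim\frac{\mathcal C}{t},\qquad \mathcal C=\frac{\mu^2}{2}\operatorname{tr}\big[H(2\mu H-I)^{-1}R_p\big].\tag{1}$$
This is the risk of centralized SGD with weights $p$. Its proof uses the stronger condition $2\mu m>1$. A related central limit theorem is in [2].

Later work bounds the *transient time*, after which the risk matches the centralized rate up to constant or logarithmic factors. Let $W$ be symmetric, with eigenvalues $\omega_1=1,\omega_2,\dots,\omega_N$ and absolute spectral gap $\delta$.

- Pu, Olshevsky and Paschalidis [3] prove $O(N/\delta^2)$, which is sharp in the worst case.
- For a common minimizer, Koloskova et al. [4] give $\tilde O(N/\delta)$. A worst-case lower bound is in [5].
- Vogels, Hendrikx and Jaggi [6] give upper bounds in terms of an "effective number of neighbors" instead of the gap.
- The bound of Takezawa, Koloskova and Stich [7] gives $\tilde O\big(\sum_{j\ge2}\omega_j^2/(1-\omega_j^2)\big)$ for the network average, under a common minimizer.
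- Q. Li and Wai [8] obtain $O(\sqrt N/\delta)$ for the network average, under equal Lipschitz Hessians.

For a constant step $\eta$ and symmetric $W$, Versini, Mangold and Dieuleveut [9] find the first-order stationary bias and variance. They remove the heterogeneity bias by extrapolating between two runs. Their bounds for local iterates retain a noise term of order $\eta^2/\delta$, corresponding to transient time $N/\delta$.

Gaussian approximations for averages over clients appear in [10]. The recent preprint [11] studies the distribution of a single node's error through a linear approximation, and allows symmetric networks with vanishing gap. I have seen only part of [11], and I claim no priority for node-wise linearization on symmetric networks.

## 3. New results

We use the following network quantities:
$$c_k(n)=\sum_\ell(W^n_{k\ell})^2,\qquad V_t=\frac1{t^2}\max_k\sum_{n=1}^tc_k(n),\qquad D=\frac1{\max_kc_k(1)},$$
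$$Z=\sum_{n\ge1}(W^n-\Pi),\qquad S^2=\max_k\sum_\ell Z_{k\ell}^2,$$
$$T=\min\{n\ge1:\ |W^n_{k\ell}-p_\ell|\le p_\ell/2\ \text{ for all }k,\ell\}.$$
The number $D$ is at most the smallest neighborhood size, and $D\le4$ if $W$ is *lazy*, meaning $W_{kk}\ge\frac12$. The number $T$ is the uniform mixing time. For symmetric $W$ we have $T\le\lceil\delta^{-1}\log 2N\rceil$ and $S\le1/\delta$.

### 3.1 A uniform excess-risk formula

Define
$$\Psi(t,s)=\prod_{u=s+1}^t(I-\eta_uH),\qquad b_k=-(Zg)_k+(H-\mu^{-1}I)^{-1}\sum_jp_jH_j(Zg)_j,$$
$$\mathcal L_k(t)=\frac12\sum_{s=1}^t\eta_s^2\sum_\ell(W^{t-s+1}_{k\ell})^2\operatorname{tr}\big[H\Psi(t,s)^2R_\ell\big]+\frac{\eta_t^2}{2}|b_k|_H^2 .$$
Put $\mathcal L(t)=\max_k\mathcal L_k(t)$ and $\vartheta_t=t^{-1/2}+\chi T/t$.

**Theorem 1.** Assume (A1)–(A4). For every network, every agent $k$ and every $t\ge\max\{4\mu L,\sqrt D,\chi T\}$,
$$|\mathcal E(x_k(t))-\mathcal L_k(t)|\le C\Big(\vartheta_t^\gamma+\frac{\sqrt D}{t}\Big)\mathcal L(t).\tag{2}$$
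If also $t\ge T$, then
$$\mathcal L_k(t)=\frac{\mathcal C}{t}+\frac{\mu^2}{2t^2}\big(\mathcal K_k+|b_k|_H^2\big)+O\Big(\frac Tt\mathcal L(t)\Big),\tag{3}$$
where $\mathcal K_k=\sum_{n\ge1}\sum_\ell\big((W^n_{k\ell})^2-p_\ell^2\big)\operatorname{tr}(HR_\ell)$.

Thus, when $t\gg T+\sqrt D$, formula (1) holds uniformly over agents if and only if $\max_k\big|\mathcal K_k+|b_k|_H^2\big|=o(t\,\mathcal C)$.

In the model of [1], estimate (2) needs no mixing condition. For example, take the lazy simple random walk on a ring, with $d=1$, $R_k=R$ and $1\ll t\ll N^2$. Then $c_k(n)=2^{-4n}\binom{4n}{2n}+O(1/N)$, and (2) gives
$$\mathcal E(x_k(t))\sim\frac{\mu^2HR}{2\sqrt{2\pi}}\;t^{-3/2}\int_0^1\frac{y^{2\mu H-2}}{\sqrt{1-y}}\,dy .$$

### 3.2 Local averaging

Fix $\theta\in(0,1)$ and a function $\alpha$ of bounded variation that vanishes outside $[\theta,1]$ and has $\int\alpha=1$. It may take negative values. With no further communication, agent $k$ can form
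$$\hat x_k(t)=\sum_u\alpha_ux_k(u),\qquad \alpha_u=\int_{(u-1)/t}^{u/t}\alpha(y)\,dy .$$
Define
$$\mathcal A(y)=\mu\int_1^\infty\alpha(yr)\,r^{-\mu H}dr,\qquad \mathcal C_\alpha=\frac12\int_0^1\operatorname{tr}[H\mathcal A(y)^2R_p]\,dy,$$
$$\hat{\mathcal L}_k=\frac{\mathcal C_\alpha}{t}+\frac{\mu^2}{2t^2}\Big(\int\frac{\alpha(y)}{y}dy\Big)^2|b_k|_H^2+\frac{\mu^2}{2t^3}\Big(\int\frac{\alpha(y)^2}{y^2}dy\Big)\sum_\ell Z_{k\ell}^2\operatorname{tr}(HR_\ell).$$

**Theorem 2.** Assume (A1)–(A4), $\max_kp_k=O(1/N)$, $t\gg T$, and $t^3\gg N(1+\chi T^4)$. Then
$$\max_k|\mathcal E(\hat x_k(t))-\hat{\mathcal L}_k|=o\big(\max_k\hat{\mathcal L}_k\big).$$
Moreover, with the Polyak–Juditsky constant $\mathcal C_*=\frac12\operatorname{tr}(H^{-1}R_p)$,
$$\mathcal C_*\le\mathcal C_\alpha\le\Big(1-\frac1{2\mu\lambda}\Big)^{-2}\Big(\int\alpha^2\Big)\,\mathcal C_* .\tag{4}$$

Averaging therefore moves the network's noise term from order $t^{-2}$ to order $t^{-3}$.

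The bias term can be removed too. Take $\alpha$ proportional to $1-c_\theta/y$ on $[\theta,1]$, where $c_\theta=\log(1/\theta)/(\theta^{-1}-1)$. Then $\int\alpha(y)\,dy/y=0$, and $\int\alpha^2\to1$ as $\theta\to0$. Even with heterogeneous data, every agent then has risk $\sim\mathcal C_\alpha/t$ once
$$t\gg\sqrt N\,S+N^{1/3}T^{4/3}.$$
On expanders this is $\sqrt N$, whereas the bounds of [3, 9] require order $N$. By (4), $\mathcal C_\alpha/\mathcal C_*$ is arbitrarily close to $1$ for small fixed $\theta$ and large fixed $\mu$.

### 3.3 Sharp transient times

Let $W$ be symmetric, with orthonormal eigenvectors $\phi_j$. Put $\bar x=N^{-1}\sum_kx_k$ and
$$K=\max_k\sum_{j\ge2}\phi_j(k)^2\frac{\omega_j^2}{1-\omega_j^2}.$$
In this case $S^2=\max_k\sum_{j\ge2}\phi_j(k)^2\omega_j^2/(1-\omega_j)^2$.

**Theorem 3.** Assume (A1)–(A4), $\chi=0$ and $R_k=R$. Let $W$ be symmetric and lazy, and let $t\to\infty$.

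(a) $\max_k\mathcal E(x_k(t))\sim\mathcal C/t$ if and only if $t\gg NK$.

(b) For the tail average $\alpha=\mathbf 1_{[\theta,1]}/(1-\theta)$, we have $\max_k\mathcal E(\hat x_k(t))\sim\mathcal C_\alpha/t$ if and only if $t\gg\sqrt N\,S$.

(c) $\mathcal E(\bar x(t))\sim\mathcal C/t$ if $NtV_t^2\to0$. This holds when $t\gg(NK^2)^{1/3}$, and in particular when $t\gg(\sqrt N/\delta)^{2/3}$. For the lazy simple random walk on any connected regular graph, it holds when $t\gg\sqrt N$.

(d) There is a fixed one-dimensional problem for which $\mathcal E(\bar x(t))\ge cV_t^2$, for every vertex-transitive $W$ in this class and all $t\ge C$. Hence $t\,\mathcal E(\bar x(t))/\mathcal C\to\infty$ whenever $NtV_t^2\to\infty$.

For lazy simple random walks, the transient times have the following orders. The last column is the better of the bounds in [7] and [8].

| Network | Local iterate | Local tail average | Network average | Previous bound for the network average |
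|---|---|---|---|---|
| Ring | $N^2$ | $N^2$ | $N^{1/2}$ | $N^2$ |
| 2D torus | $N\log N$ | $N$ | $N^{1/3}\log^{2/3}N$ | $N\log N$ |
| 3D torus | $N$ | $N^{2/3}$ | $N^{1/3}$ | $N$ |
| Transitive expander | $N$ | $N^{1/2}$ | $N^{1/3}$ | $N^{1/2}$ |

The two local columns are sharp for every problem covered by Theorem 3. The network-average column is sharp in the worst case.

### 3.4 The correct step-size condition

**Theorem 4.** Fix a problem satisfying (A1)–(A3), with either value of $\chi$. If $2\mu\lambda>1$ and $4\mu m>1$, then $t\,\mathcal E(x_k(t))\to\mathcal C$ for every $k$.

Conversely, if $4\mu m<1$ and $\lambda>m$, there is a problem satisfying (A1)–(A3), with $N=d=1$ and $H=\lambda$, for which $t\,\mathcal E(x_1(t))\to\infty$.

So Theorem 2 of [1] is false under its stated hypothesis $2\mu\lambda>1$ alone. The condition $\mu m>\frac12$ used in its proof can be weakened to $\mu m>\frac14$, and $\frac14$ cannot be lowered.

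### 3.5 Scope and method

The errors in Theorems 1 and 2 are relative to the worst agent. The $t^{-2}$ term in (3) matters for large networks; it is not claimed to be the full second-order coefficient of the risk on a fixed network. We do not track the condition number, and we leave the case $4\mu m=1$ open. The bounds in [3, 4, 7] need neither Hessian regularity nor fourth moments. All results concern the unmodified algorithm, with one communication round per sample.

Linearization follows Polyak and Juditsky [12]. The squared-bias mechanism in Theorem 3(c) is familiar from one-shot averaging [13]. The quantity $V_t$ is closely related to the effective number of neighbors in [6]. The vector $b$ and its cancellation are decreasing-step analogues of constructions in [9]. Our main tool for directed, heterogeneous networks is the entrywise relative estimate in Lemma 5.

## 4. Elementary estimates

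Translate so that $x^*=0$. For a stacked vector $X=(X_k)$, put $\|X\|_q=\max_k\|X_k\|_q$. Multiplication by $W$ does not increase these norms. This section does not use $\mu m>1$ or $\mu\lambda>2$.

**Products.** For $0<a\le L$, put $q_u(a)=\max\{|1-\eta_ua|,|1-\eta_uL|\}$. This bounds $\|I-\eta_uM\|$ whenever $aI\preceq M\preceq LI$. It equals $1-\mu a/u$ for $u\ge\mu L$, so
$$\prod_{u=s+1}^tq_u(a)\le C\big(\max(s,1)/t\big)^{\mu a}.\tag{5}$$

**Martingales.** We have $|X+Y|^4\le|X|^4+4|X|^2\langle X,Y\rangle+8|X|^2|Y|^2+3|Y|^4$. Hence
$$\mathbb E[Y\mid X]=0\quad\Longrightarrow\quad\|X+Y\|_4^2\le\|X\|_4^2+4\|Y\|_4^2.\tag{6}$$
The $v_\ell(s)$, ordered lexicographically in $(s,\ell)$, are martingale differences. So (6) can be iterated over them.

**Mixing.** Entrywise, $|W^T-\Pi|\le\Pi/2$. Also $W^{r+jT}-\Pi=W^r(W^T-\Pi)^j$ for $j\ge1$. Therefore
$$|W^n_{k\ell}-p_\ell|\le2^{-\lfloor n/T\rfloor}p_\ell\quad(n\ge T),\qquad\sum_\ell|W^n_{k\ell}-p_\ell|\le4\cdot2^{-n/T}\quad(n\ge0).\tag{7}$$
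In particular $\sum_\ell|Z_{k\ell}|\le CT$. We also have $\Pi Z=0$ and $(I-W)Z=W-\Pi$.

**The sequence $V_t$.** Jensen's inequality gives $c_k(n+i)\le\sum_jW^i_{kj}c_j(n)$ and $\sum_kp_kc_k(n)\ge|p|^2$. So $t^2V_t$ is nondecreasing and subadditive, and
$$\max\Big\{\frac{|p|^2}{t},\frac1{Dt^2}\Big\}\le V_t\le\frac1t.\tag{8}$$

**Risk.** By (A1), $\big|f(x)-f(0)-\frac12|x|_H^2\big|\le\tau|x|^3/6$. The square roots of $f(x)-f(0)$ and $\frac12|x|_H^2$ therefore differ by at most $C|x|^2$. The triangle inequality in $L^2$ gives
$$\Big|\sqrt{\mathcal E(X)}-\sqrt{\tfrac12\mathbb E|X|_H^2}\Big|\le C\|X\|_4^2.\tag{9}$$
When $\chi=0$, the same holds for each $f_k$.

**The centralized sum.** If $2\mu\lambda>1$, then
$$\frac12\sum_{s\le t}\eta_s^2\operatorname{tr}[H\Psi(t,s)^2R_p]=\frac{\mathcal C}{t}+O\Big(|p|^2\sum_{s\le t}s^{-3}(s/t)^{2\mu\lambda}\Big).\tag{10}$$
Indeed, for an eigenvalue $h$ of $H$, put
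$$e_t=\sum_{s\le t}\eta_s^2\prod_{u=s+1}^t(1-\eta_uh)^2-\frac{\mu^2}{(2\mu h-1)t}.$$
Substitution gives $e_t=(1-\mu h/t)^2e_{t-1}+O(t^{-3})$, and (5) yields (10). The error in (10) is $o(1/t)$, and under (A4) it is $O(|p|^2/t^2)$.

## 5. Uniform linearization

Let $\mathbf H=\operatorname{diag}(H_k)$, $\Delta_k=H_k-H$ and $\Delta=\operatorname{diag}(\Delta_k)$. The matrix $W$ acts on the agent index, and $H$ acts within each block. For $1\le s\le t$, define the block matrices
$$\Phi(t,s)=W(I-\eta_t\mathbf H)W\cdots W(I-\eta_{s+1}\mathbf H)W,\qquad\Phi^0(t,s)=W^{t-s+1}\Psi(t,s),$$
with $\Phi(s,s)=W$.

**Lemma 5.** Assume (A1), and fix $0\le a<\mu\lambda$. With constants that may depend on $a$,
$$\|\Phi_{k\ell}(t,s)\|\le C(s/t)^{\mu\lambda}\,W^{t-s+1}_{k\ell},\tag{11}$$
$$\|\Phi_{k\ell}(t,s)-\Phi^0_{k\ell}(t,s)\|\le C\chi\,\frac Ts\,(s/t)^a\,W^{t-s+1}_{k\ell}.\tag{12}$$

*Proof.* Expand $\Phi_{k\ell}$ over paths from $k$ to $\ell$. The path weights are nonnegative and sum to $W^{t-s+1}_{k\ell}$. The matrix product along each path obeys (5). This proves (11).

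If $\chi=0$ then $\Phi=\Phi^0$, so suppose $\chi=1$. We claim that for $i,j\ge1$,
$$\Big\|\sum_nW^i_{kn}\Delta_nW^j_{n\ell}\Big\|\le12L\,2^{-\min(i,j)/T}\,W^{i+j}_{k\ell}.\tag{13}$$
If $\min(i,j)<T$, this follows from $\|\Delta_n\|\le L$.

Otherwise write $W^i_{kn}=p_n(1+e_n)$ and $W^j_{n\ell}=p_\ell(1+e'_n)$. By (7), $|e_n|$ and $|e'_n|$ are at most $e=2^{-\lfloor\min(i,j)/T\rfloor}$. Since $\sum_np_n\Delta_n=0$, the sum in (13) equals
$$p_\ell\sum_np_n\Delta_n(e_n+e_n'+e_ne_n').$$
Its norm is at most $3Lep_\ell\le6Le\,W^{i+j}_{k\ell}$, which proves (13).

Put $\Gamma(t,s)=\sum_{u=s+1}^t\eta_u\Phi^0(t,u)\Delta\Phi^0(u-1,s)$. Apply (5), and (13) with $i=t-u+1$ and $j=u-s$. Summing the geometric series gives
$$\|\Gamma_{k\ell}(t,s)\|\le C\,\frac Ts\,(s/t)^{\mu\lambda}\,W^{t-s+1}_{k\ell}.\tag{14}$$
Telescoping gives
$$\Phi(t,s)-\Phi^0(t,s)=-\sum_{u=s+1}^t\eta_u\Phi(t,u)\Delta\Phi^0(u-1,s).$$
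Substituting this identity into itself once, we obtain
$$\Phi(t,s)-\Phi^0(t,s)=-\Gamma(t,s)+\sum_{u=s+2}^t\eta_u\Phi(t,u)\Delta\Gamma(u-1,s).$$
By (11) and (14), the norm of the $(k,\ell)$ block is at most the right side of (14) times $C(1+\log(t/s))$. Since $a<\mu\lambda$, this proves (12). ∎

Assume (A4) from now until Section 9. Put
$$B=\max_k|b_k|,\qquad Q_t=V_t+\frac{B^2}{t^2},\qquad\varepsilon_t=t^{-2}+Q_t+\chi\frac Tt\sqrt{Q_t},$$
$$z(t)=-\sum_{s\le t}\eta_s\Phi^0(t,s)v(s).$$
The sequences $t^2Q_t$ and $t^2\varepsilon_t$ are nondecreasing. By (7), $B\le C\chi T$, so $\sqrt{Q_t}\le C\vartheta_t$.

**Proposition 6.** For all $t\ge1$,
$$\|x(t)\|_4^2\le C\min\{1,\ t^{-2}+Q_t\},\qquad\|x(t)-z(t)-\eta_tb\|_2\le C\varepsilon_t .$$

*Proof.* **Step 1: bounded moments.** Let $M_t=\max\{1,\zeta/m,\|x(t)\|_4\}$. We have $|x-\eta_t\nabla f_k(x)|\le q_t(m)|x|+\eta_t\zeta$. For $t\ge\mu L$, (6) and (A2) therefore give
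$$M_t^2\le(1+16\sigma^2\eta_t^2)M_{t-1}^2.$$
The earlier steps cost a constant factor. Hence $\|x(t)\|_4\le C$ and $\|v(t)\|_4\le C$.

**Step 2: response to the noise.** Put $\tilde z(t)=-\sum_{s\le t}\eta_s\Phi(t,s)v(s)$. By (6) and Lemma 5,
$$\|\tilde z(t)\|_4^2\le C\max_k\sum_{s\le t}s^{-2}(s/t)^{2\mu\lambda}c_k(t-s+1),\tag{15}$$
$$\|\tilde z(t)-z(t)\|_2^2\le C\chi T^2\max_k\sum_{s\le t}s^{-4}(s/t)^{2a}c_k(t-s+1).\tag{16}$$
With $a=2$, these are at most $CV_t$ and $C\chi(T/t)^2V_t$ respectively.

**Step 3: response to heterogeneity.** Put $y(t)=-\sum_{s\le t}\eta_s\Phi(t,s)g$ and $h=(\mathbf H-\mu^{-1}I)b$. Since $\Pi g=0$, we have $b=W(b-g)$. Using $\eta_{t-1}-\eta_t=\eta_{t-1}\eta_t/\mu$, we get for $t\ge2$
$$W\big[(I-\eta_t\mathbf H)\eta_{t-1}b-\eta_tg\big]=\eta_tb-\eta_{t-1}\eta_tWh .$$
Also $y(1)-\eta_1b=-\eta_1Wb$. Therefore
$$y(t)-\eta_tb=-\eta_1\Phi(t,1)b-\sum_{s=2}^t\eta_{s-1}\eta_s\Phi(t,s)h.\tag{17}$$
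By (11), this gives $\max_k|y_k(t)|\le CB/t$.

The definition of $b$ makes $\Pi h=0$. Fix $a\in(2,\mu\lambda)$. Then (7) and (12) give
$$\max_k|(\Phi(t,s)h)_k|\le CB\,(s/t)^a\big(2^{-(t-s)/T}+T/s\big).$$
Inserting this in (17) yields
$$\max_k|y_k(t)-\eta_tb_k|\le CBT/t^2\le C\varepsilon_t .$$

**Step 4: the nonlinear remainder.** Put $w=y+\tilde z$, with $w(0)=0$, and $r=x-w$. Steps 2 and 3 give $\|w(t)\|_4\le C\sqrt{Q_t}$.

Let $\rho_k(x)=\nabla f_k(x)-g_k-H_kx$, so that $|\rho_k(x)|\le\min\{L|x|,\tau|x|^2/2\}$. Write $\nabla F$ for the stacked gradient. With all vectors on the right evaluated at time $t-1$,
$$r(t)=W\big[r-\eta_t(\nabla F(w+r)-\nabla F(w))-\eta_t\rho(w)\big]=W\big[(I-\eta_t\mathbf H)r-\eta_t\rho(x)\big].$$
The first form gives $\|r(t)\|_4\le q_t(m)\|r(t-1)\|_4+L\eta_t\|w(t-1)\|_4$. The second gives $\|r(t)\|_2\le q_t(\lambda)\|r(t-1)\|_2+\tau\eta_t\|x(t-1)\|_4^2$. By (5),
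$$\|r(t)\|_4\le Ct^{-\mu m}+C\sum_{s\le t}s^{-1}(s/t)^{\mu m}\|w(s-1)\|_4,\tag{18}$$
$$\|r(t)\|_2\le Ct^{-\mu\lambda}+C\sum_{s\le t}s^{-1}(s/t)^{\mu\lambda}\|x(s-1)\|_4^2.\tag{19}$$

In (18), use $\|w(s-1)\|_4\le C(t/s)\sqrt{Q_t}$ and $\mu m>1$. This gives $\|x(t)\|_4^2\le C(t^{-2}+Q_t)$.

Consequently $\|x(s-1)\|_4^2\le C(t/s)^2(t^{-2}+Q_t)$. Since $\mu\lambda>2$, (19) gives $\|r(t)\|_2\le C(t^{-2}+Q_t)$. Adding the errors from Steps 2 and 3 completes the proof. ∎

The next lemma covers all three outputs. Let $X=\sum_{j,u}\beta_{j,u}x_j(u)$. The weights are deterministic, are supported on $\theta t\le u\le t$, and satisfy $\sum\beta_{j,u}=1$ and $\sum|\beta_{j,u}|\le C$. Write
$$\sum_{j,u}\beta_{j,u}z_j(u)=-\sum_{s,\ell}G_\ell(s)v_\ell(s),\qquad G_\ell(s)=\eta_s\sum_{j}\sum_{u\ge s}\beta_{j,u}W^{u-s+1}_{j\ell}\Psi(u,s),$$
and put
$$\bar b=\sum_{j,u}\beta_{j,u}\eta_ub_j,\qquad\Lambda=\frac12\sum_{s,\ell}\operatorname{tr}[HG_\ell(s)^2R_\ell],\qquad U=\sum_{s,\ell}\frac ts\|G_\ell(s)\|^2 .$$

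**Lemma 7.** $\ \sqrt{\mathcal E(X)}=\big(\Lambda+\frac12|\bar b|_H^2+O(\vartheta_t^\gamma U)\big)^{1/2}+O(\varepsilon_t)$.

*Proof.* On the support of the weights, $\varepsilon_u\le\theta^{-2}\varepsilon_t$. By Proposition 6 and (9),
$$\sqrt{\mathcal E(X)}=\Big(\tfrac12\mathbb E\Big|\bar b-\sum_{s,\ell}G_\ell(s)v_\ell(s)\Big|_H^2\Big)^{1/2}+O(\varepsilon_t).$$
The $v_\ell(s)$ are centered and uncorrelated, and each $G_\ell(s)$ is a polynomial in $H$. So it remains only to replace the noise covariances by $R_\ell$.

By (A2), $\|R_\ell(x)-R_\ell\|\le C(|x|^\gamma+|x|^2)$ for all $x$. Since the fourth moments are bounded,
$$\big\|\mathbb E[v_\ell(s)v_\ell(s)^\top]-R_\ell\big\|\le C\|x(s-1)\|_4^\gamma .\tag{20}$$
By Proposition 6, this is at most $C\vartheta_s^\gamma\le C\vartheta_t^\gamma\,t/s$. ∎

## 6. Proof of Theorem 1

First, $\mathcal L(t)\asymp Q_t$. The upper bound follows from (5). For the lower bound, $\Psi(t,s)\succeq cI$ when $s\ge t/2$ and $t\ge4\mu L$. Hence
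$$\mathcal L_k(t)\ge ct^{-2}\Big(\sum_{n\le\lceil t/2\rceil}c_k(n)+|b_k|^2\Big),$$
and subadditivity of $t^2V_t$ gives $\mathcal L(t)\ge cQ_t$.

Apply Lemma 7 to $X=x_k(t)$. Here $\Lambda+\frac12|\bar b|_H^2=\mathcal L_k(t)$ and $U\le CV_t$. By (8),
$$\varepsilon_t\le C(\vartheta_t+\sqrt D/t)\sqrt{Q_t}.$$
The factor in parentheses is bounded under our hypotheses. Squaring proves (2).

For (3), put $a_\ell(n)=\frac12\eta_s^2\operatorname{tr}[H\Psi(t,s)^2R_\ell]$ with $s=t-n+1$ when $n\le t$. Put $a_\ell(n)=0$ when $n>t$. Then
$$|a_\ell(n)-a_\ell(1)|\le Cn/t^3\qquad(n\ge1).$$
For $n\le t/2$, this follows from $|\eta_s^2-\eta_t^2|\le Cn/t^3$ and $\|\Psi(t,s)-I\|\le Cn/t$. For $n>t/2$, both terms are $O(t^{-2})$.

The noise part of $\mathcal L_k(t)$ equals
$$\sum_{n,\ell}p_\ell^2a_\ell(n)+\sum_{n,\ell}\big((W^n_{k\ell})^2-p_\ell^2\big)a_\ell(n).$$
By (10) and (8), the first sum is $\mathcal C/t+O(V_t/t)$. In the second, replacing $a_\ell(n)$ by $a_\ell(1)$ gives $\mu^2\mathcal K_k/(2t^2)$. To bound the error, split at $n=T$ and use (7), (8) and $T\le t$:
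$$\frac C{t^3}\sum_{n,\ell}n\big|(W^n_{k\ell})^2-p_\ell^2\big|\le\frac C{t^3}\big(Tt^2V_t+T^2|p|^2\big)\le C\frac TtV_t .$$
This proves (3). ∎

## 7. Proof of Theorem 2

**The constant.** Work in an eigendirection of $H$ with eigenvalue $h$. Fubini's theorem gives $\int_0^1\mathcal A=\mu\int_1^\infty r^{-1-\mu h}dr=1/h$, so $\int_0^1\mathcal A^2\ge h^{-2}$. Minkowski's inequality gives
$$\|\mathcal A\|_{L^2}\le\mu\|\alpha\|_{L^2}\int_1^\infty r^{-\mu h-1/2}dr=\frac{\mu\|\alpha\|_{L^2}}{\mu h-1/2}.$$
This proves (4). Put $\hat Q=1/(Nt)+S^2/t^3$. Since $|p|^2\asymp1/N$, we have $\max_k\hat{\mathcal L}_k\ge c\hat Q$.

**The errors in Lemma 7.** Take $X=\hat x_k(t)$. Then
$$G_\ell(s)=\sum_{u\ge s}F_s(u)W^{u-s+1}_{k\ell},\qquad F_s(u)=\eta_s\alpha_u\Psi(u,s),\qquad\|F_s(u)\|\le Cs/t^3 .$$
Consequently
$$U\le C\hat V,\qquad\hat V=t^{-3}\max_k\sum_\ell\Big(\sum_{n=1}^tW^n_{k\ell}\Big)^2.\tag{21}$$
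Each row of $\sum_{n=1}^jW^n=j\Pi+Z-W^jZ$ has Euclidean norm at most $j|p|+2S$. Thus $\hat V\le C\hat Q$, and $\vartheta_t^\gamma U=o(\hat Q)$.

Next let $Y=\max_k\sum_{1\le n<T}c_k(n)$. Clearly $Y\le T$. Since the entries of $W^n$ are nonnegative, the row bound also gives $Y\le(T|p|+2S)^2$. By (7), $V_t\le Y/t^2+C|p|^2/t$. Using each bound on $Y$ once gives
$$V_t^2\le C(T/t)\,\hat Q .$$
Since $B\le C\chi T$, it follows that
$$\varepsilon_t^2\le C\big(t^{-4}+V_t^2+\chi T^4/t^4\big)=o(\hat Q).$$

**The bias.** We have $\bar b=\frac\mu t\big(\int\alpha(y)\,dy/y\big)b_k+O(B/t^2)$, and $B/t^2\le\varepsilon_t$. This gives the second term of $\hat{\mathcal L}_k$.

**The variance.** Put $A_s=\sum_{u\ge s}F_s(u)$. Use $W^{n+1}=\Pi+W^nZ-W^{n+1}Z$ and sum by parts:
$$G_\ell(s)=p_\ell A_s+\eta_s\alpha_sZ_{k\ell}I+E_\ell(s),\qquad E_\ell(s)=\sum_{u>s}\big(F_s(u)-F_s(u-1)\big)(W^{u-s}Z)_{k\ell}.$$
By (5),
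$$\|F_s(u)-F_s(u-1)\|\le d_u:=\frac Ct\Big(|\alpha_u-\alpha_{u-1}|+\frac{|\alpha_u|}t\Big).$$
Bounded variation gives $\sum_ud_u\le C/t^2$. By (7), each row of $W^nZ=(W^n-\Pi)Z$ has norm at most $4\cdot2^{-n/T}S$. Minkowski's inequality in $u$ then yields
$$\Big(\sum_{s,\ell}\|E_\ell(s)\|^2\Big)^{1/2}\le CS\sqrt T/t^2=o(\hat Q^{1/2}).$$
Now $\sqrt\Lambda$ is a seminorm in $G$, and $\Lambda\le C\hat Q$. So dropping $E$ changes $\Lambda$ by $o(\hat Q)$.

Since $\|A_s\|\le C/t$, the cross term between the two remaining pieces is at most
$$Ct^{-2}\sum_\ell p_\ell|Z_{k\ell}|\le CT/(Nt^2)=o(\hat Q).$$
Hence
$$\Lambda=\frac12\sum_s\operatorname{tr}(HA_s^2R_p)+\frac12\sum_s\eta_s^2\alpha_s^2\sum_\ell Z_{k\ell}^2\operatorname{tr}(HR_\ell)+o(\hat Q).$$

For large $s$ we have $\Psi(u,s)=(s/u)^{\mu H}(I+O(1/s))$. So for $0<y<1$,
$$tA_{\lceil yt\rceil}-\frac\mu y\int_y^1\alpha(y')(y/y')^{\mu H}dy'\to0,$$
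uniformly in $H$. The subtracted term is $\mathcal A(y)$. Dominated convergence gives
$$\frac12\sum_s\operatorname{tr}(HA_s^2R_p)\sim\frac{\mathcal C_\alpha}{t}.\tag{22}$$
Finally, $\alpha$ is bounded and almost everywhere continuous, so $t^3\sum_s\eta_s^2\alpha_s^2\to\mu^2\int\alpha(y)^2y^{-2}dy$. Lemma 7 completes the proof. ∎

Statements (21) and (22) did not use the growth conditions relating $t$ to $N$ and $T$.

## 8. Proof of Theorem 3

Laziness gives $\omega_j\in[0,1]$ and $D\le4$. Since $\chi=0$, (8) gives $\varepsilon_t\le5V_t$.

**Parts (a) and (b).** In case (a), put $F_s(u)=\eta_s\Psi(t,s)\mathbf 1_{\{u=t\}}$. In case (b), take $F_s(u)$ from Section 7. In both cases put
$$A_s(\omega)=\sum_{u\ge s}F_s(u)\omega^{u-s+1},\qquad\psi(\omega)=\frac12\sum_s\operatorname{tr}[HA_s(\omega)^2R].$$
By orthonormality, the quantity $\Lambda$ for agent $k$ is
$$\Lambda_k=\sum_j\phi_j(k)^2\psi(\omega_j).$$
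By (10) and (22), the $j=1$ term $\psi(1)/N$ is asymptotic to $\mathcal C/t$ in case (a), and to $\mathcal C_\alpha/t$ in case (b).

Let $\kappa(\omega)=t^{-1}\sum_{n=1}^t\omega^n$. For large $t$, uniformly in $\omega\in[0,1]$,
$$\psi(\omega)\asymp\kappa(\omega^2)/t\ \text{ in case (a)},\qquad\psi(\omega)\asymp\kappa(\omega)^2/t\ \text{ in case (b)}.\tag{23}$$
The upper bounds follow from (5). For the lower bounds, keep only $s\ge t/2$ in case (a), and only $\theta t+1\le s\le(1+\theta)t/2$ in case (b). On these ranges $\Psi(u,s)\succeq cI$. The powers of $\omega$ are nonincreasing, so an initial fixed fraction of the terms carries at least that fraction of their sum. This proves (23).

In both cases the largest excess risk is asymptotic to $\max_k\Lambda_k$. In case (a) this is (2). In case (b), (23) gives $\max_k\Lambda_k\asymp\hat V$, and Jensen's inequality gives
$$V_t^2=t^{-2}\max_k\Big(\sum_j\phi_j(k)^2\kappa(\omega_j^2)\Big)^2\le t^{-2}\max_k\sum_j\phi_j(k)^2\kappa(\omega_j)^2=\hat V/t .$$
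The claim then follows from Lemma 7 and (21).

For $0<\omega<1$, put $r=t(1-\omega)/\omega$. Then $\kappa(\omega)=(1-\omega^t)/r$ and $\omega^{-t}=(1+r/t)^t\ge1+r$. Hence
$$(1+r)^{-1}\le\kappa(\omega)\le\min\{1,1/r\}.$$
Together with (23), this gives
$$\frac{N\max_k\Lambda_k}{\psi(1)}-1\asymp N\max_k\sum_{j\ge2}\phi_j(k)^2\min\{1,y_j\}.\tag{24}$$
Here $y_j=\omega_j^2/(t(1-\omega_j^2))$ in case (a), and $y_j=\omega_j^2/(t^2(1-\omega_j)^2)$ in case (b).

Without the minimum, the right side of (24) is $NK/t$ or $NS^2/t^2$ respectively. This proves sufficiency.

Conversely, suppose (24) tends to zero. Averaging over $k$ gives $\sum_{j\ge2}\min\{1,y_j\}\to0$. Eventually every $y_j<1$, so the minimum can be removed. This proves necessity.

**Part (c).** Apply Lemma 7 to $\bar x(t)$. Here $G_\ell(s)=\eta_s\Psi(t,s)/N$ and $U\le C/(Nt)$. By (10),
$$\sqrt{\mathcal E(\bar x(t))}=(1+o(1))\sqrt{\mathcal C/t}+O(V_t).$$
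Since $\mathcal C\asymp1/N$, the condition $NtV_t^2\to0$ suffices.

The spectral decomposition gives $V_t\le1/(Nt)+K/t^2$ and $K\le1/\delta$. This proves the next two assertions.

Lyons and Oveis Gharan [14] prove that the lazy simple random walk on any connected regular graph satisfies $W^n_{kk}\le1/N+C_0/\sqrt n$, with an absolute constant $C_0$. Since $c_k(n)=W^{2n}_{kk}$, we get $V_t\le1/(Nt)+Ct^{-3/2}$. So $t\gg\sqrt N$ suffices.

**Part (d).** Take $f_k'(x)=2x+\log\cosh x$, additive standard Gaussian noise, $x(0)=0$, and any $\mu>1$. Then (A1)–(A4) hold with $m=1$, $H=\lambda=2$ and $L=3$. Averaging the recursion gives
$$-\mathbb E\bar x(t)=\sum_{s\le t}\eta_s\Psi(t,s)\,\frac1N\sum_k\mathbb E\log\cosh x_k(s-1).\tag{25}$$

By transitivity, all agents have the same law. Theorem 1 therefore gives $\mathbb Ex_k(s)^2\ge cV_s$ for $s\ge C$. Proposition 6 gives $\mathbb Ex_k(s)^4\le CV_s^2\le CV_s/s$. Since $\log\cosh x\ge x^2/2-x^4/12$, we obtain
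$$\mathbb E\log\cosh x_k(s)\ge cV_s\qquad(s\ge C).$$
Subadditivity gives $V_s\ge V_t/2$ for $t/2\le s\le t$. So the terms of (25) with $s\ge t/2+1$ contribute at least $cV_t$.

All terms with $s\ge2\mu$ are nonnegative. The others total $O(t^{-2\mu})=o(V_t)$. Hence $|\mathbb E\bar x(t)|\ge cV_t$, and strong convexity gives $\mathcal E(\bar x(t))\ge cV_t^2$. ∎

**The table.** On a torus of dimension $q\le3$ and side $n$, the values $1-\omega$ are comparable to $|j|^2/n^2$, for integer vectors $j\in(-n/2,n/2]^q$. By transitivity,
$$NK=\sum_{j\ne0}\frac{\omega_j^2}{1-\omega_j^2},\qquad NS^2=\sum_{j\ne0}\frac{\omega_j^2}{(1-\omega_j)^2}.$$
Thus $NK\asymp N^2,\ N\log N,\ N$ for $q=1,2,3$, and $NS^2\asymp n^4$. Also $c_k(u)\asymp u^{-q/2}+1/N$. So $V_t$ is comparable to $1/(Nt)$ plus $t^{-3/2}$, $t^{-2}\log t$ or $t^{-2}$ respectively.

On large lazy expanders, $K\asymp S\asymp1$ and $V_t\asymp1/(Nt)+t^{-2}$. Substituting in Theorem 3 gives the entries.

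## 9. Proof of Theorem 4

**Convergence.** Constants may now depend on the network. Choose $a$ with
$$\tfrac12<a<\min\{1,\ \mu\lambda,\ 2\mu m\}.$$
Step 1 of Proposition 6 and formulas (15)–(20) did not use (A4). Identity (17) used only $b=W(b-g)$, so we may apply it with $b=-Zg$.

Using $c_k(n)\le1$, formulas (15)–(17) give
$$\|\tilde z(t)\|_4\le Ct^{-1/2},\qquad\|\tilde z(t)-z(t)\|_2\le Ct^{-a},\qquad\max_k|y_k(t)|\le Ct^{-a}.$$
In particular $\|w(t)\|_4\le Ct^{-a/2}$. Since $\mu m>a/2$, (18) gives $\|x(t)\|_4\le Ct^{-a/2}$. Since $\mu\lambda>a$, (19) then gives $\|r(t)\|_2\le Ct^{-a}$. By (9),
$$\sqrt{\mathcal E(x_k(t))}=\big(\tfrac12\mathbb E|z_k(t)|_H^2\big)^{1/2}+o(t^{-1/2}).$$

Expand $\mathbb E|z_k(t)|_H^2$ by orthogonality. Replace the noise covariances by $R_\ell$, and $W^{t-s+1}_{k\ell}$ by $p_\ell$. By (20) and (7), the total cost is at most
$$C\sum_{s\le t}s^{-2}(s/t)^{2a}\big(s^{-\gamma a/2}+2^{-(t-s)/T}\big)=o(1/t).$$
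Now (10) gives $t\,\mathcal E(x_k(t))\to\mathcal C$.

**Counterexample.** Let $N=d=1$, $f'(x)=mx+(\lambda-m)\tanh x$ and $x(0)=0$. Choose $\nu$ with $4<\nu<1/(\mu m)$. Take additive, i.i.d., symmetric noise with $\mathbb P(|v|>y)=y^{-\nu}$ for $y\ge1$. This noise comes from the loss $f(x)+vx$, and (A1)–(A3) hold.

Put $\pi(t,s)=\prod_{u=s+1}^t(1-\mu m/u)$, which is positive. Then $\pi(t,1)\ge ct^{-\mu m}$, and telescoping gives $\sum_s\eta_s\pi(t,s)\le1/m$. Since $|\tanh|\le1$,
$$x(t)\ge-\mu\pi(t,1)v(1)-\sum_{s=2}^t\eta_s\pi(t,s)v(s)-\lambda/m .$$
The sum over $s\ge2$ is symmetric and independent of $v(1)$. Therefore
$$\mathbb P(x(t)\ge1)\ge\frac12\,\mathbb P\Big(-v(1)\ge\frac{1+\lambda/m}{\mu\pi(t,1)}\Big)\ge ct^{-\nu\mu m}.$$
Since $f(x)-f(0)\ge m/2$ for $x\ge1$, we conclude that $t\,\mathcal E(x(t))\ge ct^{1-\nu\mu m}\to\infty$. ∎
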